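\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textbf{\textup{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cyl}{\mathbf C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rm}{\operatorname{Rm}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Branch Obstruction\\
for Conformally Flat Area-Minimizing Currents}
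\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a locally area-minimizing integral current of dimension $k\geq3$ in
Euclidean space whose regular part is locally conformally flat. Iliashenko proved
that, at a rapid-decay branch point, a cylindrical tangent function has no nonzero
component of multiplicity one, unless $k=3$ and the frequency is $2$, and deduced
bounds on the size of the branch set. We give a short proof of the full theorem.
The main step is to turn a simple value of a tangent function into a smooth sheet
of the current. The original argument for this step rests on a fine-excess height
estimate of Krummel and Wickramasekera, followed by a matching of multiplicities.
We replace both by a differential inequality for a single scalar quantity. It
follows from Stokes' formula and Almgren's harmonic approximation.
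\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A conformal $\phi$-curve is a weakly conformal map which, off its critical set,
parametrizes a submanifold calibrated by $\phi$. Such a submanifold minimizes area,
and it is locally conformally flat whenever the domain is. This led Iliashenko
\cite{I} to ask which branch points an area-minimizing current can have if its
regular part is locally conformally flat. We reprove the resulting theorem,
\cite[Theorem~A]{I}, by a simpler argument. The results of \cite{I} on critical
points of maps are independent of that theorem and are not treated here.

\subsection{Branch obstructions}
Let $T$ be a locally area-minimizing integral $k$-current without boundary in an
open set $\mathcal U\subset\R^{k+m}$. A singular point $Z$ is a \emph{branch point
of density $q$} if some tangent cone at $Z$ is a plane with multiplicity $q$. It
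lies in the \emph{rapid-decay set} $\mathcal R_q(T)$ if this cone
$q\llbracket P_Z\rrbracket$ is the only tangent cone at $Z$ and, for some exponent
$\mu\in(0,1)$,
\begin{equation}\label{eq:rapid}
 \int_{\{|W-Z|<r\}}\dist^2(W,Z+P_Z)\,\dd\|T\|(W)=O(r^{k+2+2\mu})
 \qquad(r\downarrow0).
\end{equation}

To each $Z\in\mathcal R_q(T)$, Krummel and Wickramasekera \cite[\S3]{KWIII} attach
a \emph{planar frequency} $\nu=N_{T,\mathrm{Pl}}(Z)\in(1,\infty)$ and a nonempty
family of \emph{normalized tangent functions}
$\widehat\Phi:P_Z\to\mathcal A_q(P_Z^\perp)$, where $\mathcal A_q$ denotes
unordered $q$-tuples. These are nonzero continuous Dirichlet minimizers,
homogeneous of degree $\nu$. Their construction is recalled in
Section~\ref{sec:tangent}.

One calls $\widehat\Phi$ \emph{cylindrical} if the translations preserving it form
a subspace of dimension $k-2$. In that case \cite[\S3.3]{KWIII}, the frequency is
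rational, $\nu=p_0/q_0$ in lowest terms, and in suitable orthonormal coordinates
$(z,t)\in\C\times\R^{k-2}$ on $P_Z$,
\begin{equation}\label{eq:components}
 \widehat\Phi=m_0\llbracket0\rrbracket+\sum_{j=1}^Jm_j\widehat\Phi_j,
 \qquad
 \widehat\Phi_j(z,t)=\sum_{\ell=0}^{q_0-1}
 \llbracket\operatorname{Re}(c_je^{2\pi\ii\nu\ell}z^\nu)\rrbracket .
\end{equation}
Here $J\geq1$, the vectors $c_j\in P_Z^\perp\otimes\C$ are nonzero, and the
\emph{components} $\widehat\Phi_j$ are distinct. The \emph{repetition
multiplicities} $m_0\geq0$ and $m_1,\dots,m_J\geq1$ satisfy
$q=m_0+q_0\sum_{j=1}^Jm_j$.

\begin{theoremA}[Iliashenko \cite{I}]
Let $T$ be as above, with $k\geq3$ and $m\geq2$, and assume that $\reg T$ is
locally conformally flat in its induced metric. Let $q\geq2$ be an integer.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Suppose that $Z\in\mathcal R_q(T)$ has planar frequency $\nu$, and that
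$\nu\ne2$ or $k\geq4$. Then each cylindrical normalized tangent function
\eqref{eq:components} at $Z$ satisfies
\begin{equation}\label{eq:conclusion}
 m_j\geq2\quad(1\leq j\leq J),\qquad 2q_0J\leq q-m_0 .
\end{equation}
\item Let $\mathcal E_q$ consist of the points of $\mathcal R_q(T)$ whose planar
frequency is either irrational, or a noninteger $p_0/q_0$ in lowest terms with
$2q_0>q$. Then $\dim_{\HH}\mathcal E_q\leq k-3$. In particular, the points of
$\mathcal R_2(T)\cup\mathcal R_3(T)$ with noninteger planar frequency form a set
of Hausdorff dimension at most $k-3$.
\item For $\HH^{k-2}$-almost every branch point with density $q$ and planar
frequency other than $2$, the normalized tangent function is unique and
cylindrical, and it satisfies \eqref{eq:conclusion}. In particular, the branch
points with density $2$ or $3$ and noninteger planar frequency form an
$\HH^{k-2}$-null set.
\end{enumerate}
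\end{theoremA}

\subsection{Earlier work and the present proof}
The plan of the proof is due to Iliashenko. A component with $m_j=1$ produces
smooth graphs inside magnifications of $T$. The Gauss equation shows that these
graphs are not conformally flat, which proves (i). The structure theory of
\cite{KWIII} then gives (ii) and (iii).

The difficulty lies in producing the graphs. A tangent function is a limit of
approximations that ignore a small part of the current, so sheets that are
disjoint in the limit could be joined in the current by thin necks. In
\cite[\S6]{I}, necks are excluded by \cite[Theorem~4.19]{KWIII}, which bounds the
distance from the support to a union of disjoint graphs by a fine excess. One
then estimates the fine excess, decomposes the current along all the branches,
finds the multiplicities of the pieces by slicing, and identifies their limits by
compactness of currents. Related height bounds, with planes in place of graphs,
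were proved in \cite{KWII} and \cite[Theorem~3.2]{DMS}; see also
\cite[Appendix~A]{BD}.

We prove (i) without these height bounds and without the subsequent steps. Let
$\eps$ be the vertical scale of the blow-up. A neck contains a point at distance
comparable to $\eps$ from every sheet, so monotonicity makes it visible at scale
$\eps$. It therefore suffices to follow the current from unit scale down to scale
$\eps$. We follow one number, the average count $M(r)$ of sheets passing near the
height of that point over a ball of radius $r$. Stokes' formula and a weak excess
bound give
\[
 |M'(r)|\leq Cr^{\alpha-1}\qquad(\eps\leq r\leq1)
\]
for some $\alpha>0$. The right side is integrable at $0$, so a neck would remain
visible at a fixed small scale, where the tangent function shows that there is
none. No comparison planes or graphs have to be chosen, and the multiplicity of
the separated sheet is read off from its mass.

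Both ingredients have precedents. Transferring the H\"older estimate for Dirichlet
minimizers to the current is an idea used for the height bounds in
\cite[\S6]{DMS} and \cite{BD}. The Stokes computation is a radial form of the
Jerrard--Soner estimate \cite{JS}, as sharpened by De~Lellis and Spadaro
\cite[Proposition~3.3]{DLS}. Our contribution is the short route to the graphs
that they provide together. The curvature computation is that of
\cite[\S4]{I} in condensed form, and we deduce (ii) and (iii) from the same results
of \cite{KWIII} as are used in \cite{I}.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:setup} state the results that we quote on
regularity and on tangent functions. Section~\ref{sec:local} contains the
curvature computation. Section~\ref{sec:current} constructs the graphs and proves
Theorem~A.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and excess}
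Our conventions for currents and varifolds follow \cite{Simon}, and those for
$q$-valued functions follow \cite{DLSQ}. Points of $\R^k\times\R^m$ are written
$(X,Y)$. We use $B_r(X)$ for open balls in $\R^k$ and put
$\Cyl_r(X):=B_r(X)\times\R^m$, omitting the center when it is $0$. Let
$\omega_k:=|B_1|$, $\vec P:=e_1\wedge\dots\wedge e_k$, and
$\dd X:=\dd X^1\wedge\dots\wedge\dd X^k$. An entry of a $q$-tuple is a
\defterm{simple value} if it occurs exactly once.

A \defterm{$q$-fold minimizer} over a ball $B\subset\R^k$ is a locally
area-minimizing integral $k$-current $S$ in $B\times\R^m$, with finite mass,
bounded support, and no boundary in $B\times\R^m$, whose projection to $\R^k$ is
$q\llbracket B\rrbracket$. Its \defterm{excess} over $B_r(X)\subset B$ is
\[
 E(S;X,r):=\frac{\|S\|(\Cyl_r(X))}{\omega_kr^k}-q
 =\frac1{2\omega_kr^k}\int_{\Cyl_r(X)}|\vec S-\vec P|^2\,\dd\|S\| .
\]
The two expressions agree because
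$1-\langle\vec S,\vec P\rangle=\frac12|\vec S-\vec P|^2$.

\subsection{Classical regularity results}
An area-minimizing current induces a stationary integral varifold away from its
boundary. We use the following four facts.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R:mono} \emph{Monotonicity} \cite[\S17]{Simon}. A stationary integral
$k$-varifold has mass at least $\omega_kr^k$ in each ball of radius $r$ that is
centered on its support and contained in its domain.

\item\label{R:allard} \emph{Allard's theorem}, with higher regularity
\cite[\S8]{Allard}, \cite[Chapter~5]{Simon}. Let $V_i$ be stationary integral
$k$-varifolds in $\Cyl_\rho$. Suppose that $\sup_{\supp V_i}|Y|\to0$ and that the
mass measures converge weakly to Lebesgue measure on $B_\rho\times\{0\}$. Then for
large $i$ the part of $V_i$ in $\Cyl_{\rho/2}$ is the multiplicity-one graph of a
smooth function $w_i:B_{\rho/2}\to\R^m$, and $w_i\to0$ with all derivatives.

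\item\label{R:harm} \emph{Harmonic approximation}
\cite[Theorems~2.4 and~2.6]{DLS}. For every $\delta>0$ there is
$\eta=\eta(k,m,q,\delta)>0$ with the following property. If $S$ is a $q$-fold
minimizer over $B\supset\overline{B_r(X)}$ and $E:=E(S;X,r)<\eta$, then some
Dirichlet minimizer $v:B_{r/4}(X)\to\mathcal A_q(\R^m)$ satisfies
\[
 \Bigl|\omega_ks^kE(S;X,s)-\frac12\int_{B_s(X)}|dv|^2\Bigr|\leq\delta Er^k
 \qquad(0<s\leq r/4).
\]

\item\label{R:dir} \emph{Energy decay}
\cite[Proposition~3.10 and the proof of Theorem~3.9]{DLSQ}. There are
$C,\gamma>0$, depending only on $k,m,q$, such that each Dirichlet minimizer
$v:B_r\to\mathcal A_q(\R^m)$ satisfies
\[
 \int_{B_s}|dv|^2\leq C(s/r)^{k-2+\gamma}\int_{B_r}|dv|^2\qquad(0<s\leq r).
\]
\end{enumerate}
The last two facts go back to Almgren. In \ref{R:harm} we have merged the two
cited theorems. The first gives the inequality for a Lipschitz function $f$ in
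place of $v$, with error $o(E)r^k$. The second gives $v$ with
$\int(|df|-|dv|)^2=o(E)r^k$. The Cauchy--Schwarz inequality combines them.

\section{Currents and tangent functions}\label{sec:setup}
Conformal flatness plays no role in this section.

\subsection{Normalized tangent functions}\label{sec:tangent}
Let $Z\in\mathcal R_q(T)$, and choose coordinates with $Z=0$ and
$P_Z=\R^k\times\{0\}$. Convergence to the tangent cone and \ref{R:mono} give
$|Y|=o(|X|)$ as $(X,Y)\to0$ in $\supp T$. Hence, for small $R$, the restriction of
$T$ to $\{|X|<R,\ |Y|<R\}$ has height $o(R)$ and no boundary in $\Cyl_R$. It
minimizes in $\Cyl_R$, since competitors can be projected onto the convex set
$\{|Y|\leq R/2\}$. By the constancy theorem its projection to $\R^k$ is a multiple
of $\llbracket B_R\rrbracket$, and the tangent cone shows that the multiple is $q$.
This \defterm{localized current} is therefore a $q$-fold minimizer over $B_R$.

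We recall the construction in \cite[\S3.2 and Theorem~3.4]{KWIII}. Given
$\rho_i\downarrow0$, let $T_i$ be the image of the localized current under
$W\mapsto W/\rho_i$, and put
\[
 \eps_i:=\Bigl(\frac1{\omega_k}\int_{\Cyl_1}|Y|^2\,\dd\|T_i\|\Bigr)^{1/2}.
\]
Then $0<\eps_i\to0$. For each ball $B\subset\R^k$ and large $i$, there are a
Lipschitz function $u_i:B\to\mathcal A_q(\R^m)$ and a relatively closed set
$K_i\subset B$ such that $T_i$ equals the graph current of $u_i$ above $K_i$, and
\begin{equation}\label{eq:approx}
 \begin{gathered}
 |B\setminus K_i|+\|T_i\|\bigl((B\setminus K_i)\times\R^m\bigr)=o(\eps_i^2),\\
 \operatorname{Lip}u_i\to0,\qquad \int_B|du_i|^2=O(\eps_i^2).
 \end{gathered}
\end{equation}
Along a subsequence, $u_i/\eps_i$ converges in $L^2$ and almost everywhere on every
ball. The limits $\widehat\Phi$ obtained in this way are the \defterm{normalized
tangent functions} at $Z$. We need only the following consequence of the
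construction.

\begin{lemma}\label{lem:blowup}
Let $F=\sum_{\ell=1}^q\llbracket F_\ell\rrbracket$ be the normalized tangent
function obtained from $(T_i,\eps_i)$. For every ball $B\subset\R^k$ and every
$g\in C_c(B\times\R^m)$,
\begin{gather}
 \|T_i\|(B\times\R^m)-q|B|=O(\eps_i^2),\label{eq:H1}\\
 \int g(X,Y/\eps_i)\,\dd\|T_i\|\longrightarrow
 \int_B\sum_{\ell=1}^q g(X,F_\ell(X))\,\dd X.\label{eq:H2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:approx}, the region above $B\setminus K_i$ contributes $o(\eps_i^2)$
to both left sides. Above $K_i$, apply the area formula to the graph of $u_i$. Its
Jacobians lie between $1$ and $1+C|du_i|^2$. This gives \eqref{eq:H1}, and
dominated convergence gives \eqref{eq:H2}.
\end{proof}

\subsection{Stratification and almost-everywhere uniqueness}
The next theorem is used only to pass from part (i) of Theorem~A to parts (ii)
and~(iii).

\begin{theorem}[Krummel--Wickramasekera \cite{KWIII}]\label{thm:KW}
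Let $T$ be a locally area-minimizing integral $k$-current without boundary in
$\mathcal U$, and let $q\geq2$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $\HH^{k-2}$-almost every branch point of density $q$ lies in
$\mathcal R_q(T)$. For each compact $K\subset\mathcal U$ there is one exponent
$\mu_K$ with which \eqref{eq:rapid} holds at almost all such points in $K$.
\item Outside a set of Hausdorff dimension at most $k-3$, every point of
$\mathcal R_q(T)$ with $N_{T,\mathrm{Pl}}\ne2$ has at least one cylindrical
normalized tangent function.
\item At $\HH^{k-2}$-almost every point of $\mathcal R_q(T)$ with
$N_{T,\mathrm{Pl}}\ne2$, the normalized tangent function is unique and cylindrical.
\end{enumerate}
\end{theorem}

Part (a) is contained in \cite[Theorem~X(b)]{KWIII}. Part (b) is
\cite[Theorem~3.7(i)]{KWIII} with the paragraph preceding it, and (c) is contained
in \cite[Theorem~1.8]{KWIII}. These last two results are stated locally, for a
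fixed exponent $\mu$. They apply to a $q$-fold minimizer over $B_1$ of
sufficiently small height, almost all of whose branch points of density $q$ in
$\Cyl_{1/2}$ decay rapidly with exponent $\mu$. Their conclusions concern the
points of $\Cyl_{1/2}$ with this decay.

The global form follows by covering, as in \cite[\S6.4]{I}. Fix an open set
$U\Subset\mathcal U$ and a rational $\mu\in(0,\mu_{\overline U}]$. Let
$\mathcal F$ be the set of points of $\mathcal R_q(T)\cap U$ satisfying
\eqref{eq:rapid} with exponent $\mu$. At each point of $\mathcal F$, the localized
current for small $R$, dilated by $1/R$, meets the local hypotheses by (a) and
Section~\ref{sec:tangent}. So (b) and (c) hold for the points of $\mathcal F$ in a
neighborhood of that point. Countably many such neighborhoods cover $\mathcal F$,
and countably many sets $\mathcal F$ cover $\mathcal R_q(T)$.

\section{The local curvature obstruction}\label{sec:local}
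A locally conformally flat metric $G$ in dimension $k\geq3$ has vanishing Weyl and
Cotton tensors \cite[Chapter~7]{Lee}. In terms of its Schouten tensor $A$ and the
Kulkarni--Nomizu product, this says that
\begin{equation}\label{eq:lcf}
 \Rm=G\owedge A,\qquad \nabla_cA_{ab}=\nabla_bA_{ac}.
\end{equation}
Our sign convention makes $\Rm_{abba}$ a sectional curvature in an orthonormal
frame. We pass to the limit in \eqref{eq:lcf} along a sequence of flattening
graphs, writing $\psi_{ab}:=\partial_a\partial_b\psi$.

\begin{proposition}[Flattening graphs]\label{prop:local}
Let $B\subset\R^k$ be a ball, $k\geq3$, and let $0<\eps_i\to0$. Suppose that smooth
functions $f_i:B\to\R^m$ converge in $C^3(B)$ to a function $\psi$ of $X^1,X^2$
alone, and that each graph of $\eps_if_i$ is locally conformally flat. Then
\[
 \kappa:=\langle\psi_{11},\psi_{22}\rangle-|\psi_{12}|^2
\]
is constant if $k=3$, and is zero if $k\geq4$.
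\end{proposition}
\begin{proof}
The induced metrics $G_i=I+\eps_i^2(df_i)^Tdf_i$ tend to the Euclidean metric in
$C^2$. The second fundamental form of the $i$th graph is the normal projection of
$(0,\eps_i\partial_a\partial_bf_i)$, and the normal projections tend in $C^2$ to
the projection onto $\{0\}\times\R^m$. By the Gauss equation,
\[
 \eps_i^{-2}\Rm_{abcd}(G_i)\longrightarrow
 R_{abcd}:=\langle\psi_{ad},\psi_{bc}\rangle-\langle\psi_{ac},\psi_{bd}\rangle
 \quad\text{in }C^1(B).
\]
Contracting, we see that $\eps_i^{-2}A(G_i)$ converges in $C^1$ to a tensor
$\sigma$ depending only on $X^1,X^2$. In the limit, \eqref{eq:lcf} gives
\[
 R_{abba}=\sigma_{aa}+\sigma_{bb}\quad(a\ne b),\qquad
 \partial_c\sigma_{ab}=\partial_b\sigma_{ac}.
\]
Now $R_{1221}=\kappa$, while $R_{abba}=0$ for $b\geq3$. If $k\geq4$, then
\[
 \kappa=R_{1221}+R_{3443}=R_{1331}+R_{2442}=0 .
\]
If $k=3$, then $2\sigma_{33}=R_{1331}+R_{2332}-R_{1221}=-\kappa$, and
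$\partial_c\sigma_{33}=\partial_3\sigma_{3c}=0$ for every $c$.
\end{proof}

\section{From tangent functions to the branch theorem}\label{sec:current}
In Sections~\ref{sec:excess}--\ref{sec:graphs} we assume only the following. The
$T_i$ are $q$-fold minimizers over $B_2$, the function
$F:B_2\to\mathcal A_q(\R^m)$ is continuous, $0<\eps_i\to0$, and
\eqref{eq:H1}--\eqref{eq:H2} hold with $B=B_2$. These assumptions pass to
subsequences. Constants $C$ do not depend on $i$, on centers, or on radii.

\subsection{The excess down to the vertical scale}\label{sec:excess}
The excess may grow as the radius decreases. We show that it is still small at
radius $\eps_i$.

\begin{lemma}[Excess bound]\label{lem:excess}
There are $\alpha\in(0,1)$ and $C<\infty$ such that, for all large $i$,
\[
 E(T_i;X,r)\leq C\eps_i^2r^{2\alpha-2}\leq C\eps_i^{2\alpha}
 \qquad(X\in B_1,\ \eps_i\leq r\leq1).
\]
\end{lemma}
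\begin{proof}
Write $E(r):=E(T_i;X,r)$. Let $\theta\in(0,1/4)$, take $\eta$ from \ref{R:harm}
with $\delta=\theta^k$, and suppose that $r\leq1$ and $E(r)<\eta$. The case $s=r/4$
of \ref{R:harm} bounds the energy of $v$ by $2(\omega_k+1)E(r)r^k$. The case
$s=\theta r$ and \ref{R:dir} then give
\[
 \theta^2E(\theta r)\leq C_0(\theta^\gamma+\theta^2)E(r),\qquad C_0=C_0(k,m,q).
\]
Fix $\theta$ with $C_0(\theta^\gamma+\theta^2)\leq1/4$, and define $\alpha\in(0,1)$
by $\theta^{2\alpha}=1/4$. Thus
\begin{equation}\label{eq:step}
 E(r)<\eta\quad\Longrightarrow\quad E(\theta r)\leq\theta^{2\alpha-2}E(r).
\end{equation}

By \eqref{eq:H1}, $E(1)\leq\Lambda\eps_i^2$ with $\Lambda$ independent of $i$ and
$X$. Let $i$ be so large that $\Lambda\eps_i^{2\alpha}<\eta$. If the bound
$E(r)\leq\Lambda\eps_i^2r^{2\alpha-2}$ holds at some $r\in[\eps_i,1]$, then
$E(r)<\eta$, and by \eqref{eq:step} the bound holds at $\theta r$. By induction it
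holds at every $r=\theta^j\geq\eps_i$. For $\theta^{j+1}<r\leq\theta^j$, use
$E(r)\leq\theta^{-k}E(\theta^j)$.
\end{proof}

\subsection{Exclusion of necks}
This is the central step. After a vertical stretch by $1/\eps_i$, the supports can
accumulate only on the graph of $F$.

\begin{lemma}[Limits of support points]\label{lem:necks}
Suppose that $(X_i,Y_i)\in\supp T_i$, that $X_i\to X_\infty\in B_1$, and that
$Y_i/\eps_i\to y\in\R^m$. Then $y$ is a value of $F(X_\infty)$.
\end{lemma}
\begin{proof}
Suppose not. By continuity there is $\tau\in(0,1/2)$ such that, for
$X\in B_\tau(X_\infty)$, every value of $F(X)$ is at distance more than $3\tau$
from $y$. Fix a smooth $\chi:\R^m\to[0,1]$ equal to $1$ on $\{|Y-y|\leq2\tau\}$ and
to $0$ on $\{|Y-y|\geq3\tau\}$. Fix also $\zeta\in C_c^\infty(B_1)$ with
$0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$. For $\eps_i\leq r\leq1$, put
\[
 \chi_i(Y):=\chi(Y/\eps_i),\qquad
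 \zeta_{i,r}(X):=\zeta\Bigl(\frac{X-X_i}r\Bigr),\qquad
 M_i(r):=r^{-k}\,T_i(\chi_i\zeta_{i,r}\,\dd X).
\]

\emph{Step 1: evaluate $M_i$ at two scales.}
For large $i$, we have $\chi_i\zeta_{i,\eps_i}=1$ on the ambient ball of radius
$\tau\eps_i$ about $(X_i,Y_i)$. Since
$\dd X(\vec T_i)=1-\frac12|\vec T_i-\vec P|^2$, \ref{R:mono} and
Lemma~\ref{lem:excess} give
\begin{equation}\label{eq:small}
 M_i(\eps_i)\geq\omega_k\tau^k-\omega_kE(T_i;X_i,\eps_i)=\omega_k\tau^k-o(1).
\end{equation}
Next fix $s\in(0,\tau)$. For large $i$, the functions $\zeta_{i,s}$ are all bounded
above by a single $h\in C_c(B_\tau(X_\infty))$. The function $h(X)\chi(Y)$ vanishes
on the graph of $F$, so \eqref{eq:H2} gives
\begin{equation}\label{eq:large}
 |M_i(s)|\leq s^{-k}\int h\chi_i\,\dd\|T_i\|\longrightarrow0 .
\end{equation}

\emph{Step 2: differentiate in the radius.}
Let $\beta_i$ be the $(k-1)$-form obtained by contracting $\dd X$ with the vector
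field $X-X_i$. Then
\[
 \dd(\zeta_{i,r}\beta_i)
 =\bigl(k\zeta_{i,r}+(X-X_i)\cdot\nabla\zeta_{i,r}\bigr)\dd X
 =-r^{k+1}\,\partial_r\bigl(r^{-k}\zeta_{i,r}\bigr)\,\dd X .
\]
The form $\chi_i\zeta_{i,r}\beta_i$ has compact support in $\Cyl_2$, where $T_i$
has no boundary. Hence
\[
 M_i'(r)=-r^{-k-1}T_i\bigl(\chi_i\,\dd(\zeta_{i,r}\beta_i)\bigr)
 =r^{-k-1}T_i\bigl(\dd\chi_i\wedge\zeta_{i,r}\beta_i\bigr).
\]
The last form is supported in $\Cyl_r(X_i)$ and has norm at most $Cr/\eps_i$. It
vanishes on $\vec P$, because $\dd\chi_i$ involves only the differentials of $Y$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:excess}, with
$E:=E(T_i;X_i,r)$,
\begin{equation}\label{eq:derivative}
 |M_i'(r)|\leq\frac C{\eps_ir^k}\int_{\Cyl_r(X_i)}|\vec T_i-\vec P|\,\dd\|T_i\|
 \leq\frac C{\eps_i}\sqrt{E(q+E)}\leq Cr^{\alpha-1}.
\end{equation}

\emph{Step 3: compare the two scales.}
Integrating \eqref{eq:derivative} gives $M_i(\eps_i)\leq M_i(s)+Cs^\alpha$. By
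\eqref{eq:small} and \eqref{eq:large}, it follows that
$\omega_k\tau^k\leq Cs^\alpha$. Since $C$ does not depend on $s$, this is false for
small $s$.
\end{proof}

\subsection{Exact graphs at a simple value}\label{sec:graphs}
Near a simple value of $F$, Lemma~\ref{lem:necks} isolates a piece of $T_i$ to which
Allard's theorem applies.

\begin{proposition}[Graph extraction]\label{prop:graph}
Let $\psi$ be a continuous function near $0\in\R^k$ such that $\psi(X)$ is always a
value of $F(X)$, and $\psi(0)$ is a simple value of $F(0)$. Then there are a ball
$B$ about $0$ and, for large $i$, smooth functions $f_i:B\to\R^m$ such that the
graph of $\eps_if_i$ is an open subset of $\reg T_i$, and $f_i\to\psi$ in $C^3(B)$.
\end{proposition}
\begin{proof}
Put $y_0:=\psi(0)$. By continuity there are $\tau>0$ and $\rho\in(0,1)$ such that,
for $|X|\leq\rho$, we have $|\psi(X)-y_0|<\tau$, while the other $q-1$ entries of
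$F(X)$ are at distance more than $2\tau$ from $y_0$. By Lemma~\ref{lem:necks},
applied to subsequences, $\supp T_i$ misses the set
\[
 \{|X|\leq\rho,\ \tau\leq|Y/\eps_i-y_0|\leq2\tau\}
\]
for all large $i$. Thus the part of $T_i$ in $\{|X|<\rho,\ |Y/\eps_i-y_0|<\tau\}$
is separated from the rest of the current in $\Cyl_\rho$. It induces a stationary
integral varifold $V_i$ in $\Cyl_\rho$, with $|Y|\leq C\eps_i$ on its support.

Apply \eqref{eq:H2} to $h(X)\chi(Y)$, where $h\in C_c(B_\rho)$ and $\chi$ is a
cutoff equal to $1$ for $|Y-y_0|\leq\tau$ and to $0$ for $|Y-y_0|\geq2\tau$. This
gives
\[
 \int h(X)\,\dd\|V_i\|\longrightarrow\int_{B_\rho}h\,\dd X .
\]
Since the heights tend to zero, $\|V_i\|$ converges to Lebesgue measure on
$B_\rho\times\{0\}$. By \ref{R:allard}, $V_i$ is given over $B_{\rho/2}$ by a smooth
minimal graph $Y=w_i(X)$, with $w_i\to0$ smoothly. This graph is open in
$\supp T_i$, so it lies in $\reg T_i$ by the constancy theorem.

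The functions $f_i:=w_i/\eps_i$ are uniformly bounded. By the minimal surface
system, they solve the linear equations
\[
 \sum_{a,b}(G_i^{-1})^{ab}\partial_a\partial_bf_i=0,\qquad G_i:=I+(dw_i)^Tdw_i,
\]
whose coefficients converge smoothly to those of the Laplacian. Interior Schauder
estimates \cite[Chapter~6]{GT} bound $f_i$ in $C^4(B)$, where $B:=B_{\rho/4}$. For
$X\in B$, Lemma~\ref{lem:necks} shows that each limit point of $f_i(X)$ is a value
of $F(X)$ within distance $\tau$ of $y_0$, and hence equals $\psi(X)$. The
Arzel\`a--Ascoli theorem now gives $f_i\to\psi$ in $C^3(B)$.
\end{proof}

\subsection{The pointwise obstruction}
\begin{proof}[Proof of Theorem A(i)]
Let $\widehat\Phi$ be a cylindrical normalized tangent function at $Z$, obtained
from $(T_i,\eps_i)$ as in Section~\ref{sec:tangent}. Suppose that $m_j=1$ for some
$j\geq1$.

\emph{Step 1: find a simple value.}
On the half-space $H:=\{\operatorname{Re}z>0\}$, use the principal branch of
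$z^\nu$. The coefficients $c_ne^{2\pi\ii\nu\ell}$ in \eqref{eq:components}, for
$1\leq n\leq J$ and $0\leq\ell<q_0$, are nonzero and pairwise distinct. Within one
component this holds because $\gcd(p_0,q_0)=1$, and two components sharing a
coefficient would coincide. For $c\ne0$, the function $\operatorname{Re}(cz^\nu)$
is real analytic and not identically zero on $H$, so its zero set has measure
zero. Applying this to the coefficients and their differences, we find $X_0\in H$
at which
\[
 \psi(z,t):=\operatorname{Re}(c_jz^\nu)
\]
is a simple value of $\widehat\Phi$.

\emph{Step 2: apply the curvature obstruction.}
By Lemma~\ref{lem:blowup}, we may apply Proposition~\ref{prop:graph} to
$F=\widehat\Phi$, with $X_0$ as the origin. We obtain $f_i\to\psi$ in $C^3$ on a
ball about $X_0$, with the graph of $\eps_if_i$ open in $\reg T_i$. These graphs
are dilates of open subsets of $\reg T$, so they are locally conformally flat. With
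$z=X^1+\ii X^2$, we have $\psi_{22}=-\psi_{11}$ and
$\psi_{11}-\ii\psi_{12}=\nu(\nu-1)c_jz^{\nu-2}$. Therefore
\[
 \kappa=-|\psi_{11}|^2-|\psi_{12}|^2=-\nu^2(\nu-1)^2|c_j|^2|z|^{2\nu-4}.
\]
Since $\nu>1$, this function never vanishes, and it is nonconstant on every ball
when $\nu\ne2$. This contradicts Proposition~\ref{prop:local}.

Hence $m_j\geq2$ for $1\leq j\leq J$, and $q-m_0=q_0\sum_{j=1}^Jm_j\geq2q_0J$.
\end{proof}

\subsection{The dimension and measure conclusions}
\begin{proof}[Proof of Theorem A(ii)]
Let $Z\in\mathcal E_q$. Its frequency is not an integer, so it differs from $2$. If
$Z$ had a cylindrical normalized tangent function, the frequency would be rational
and part (i) would give $2q_0\leq2q_0J\leq q$, contrary to the definition of
$\mathcal E_q$. Thus $\mathcal E_q$ lies in the exceptional set of
Theorem~\ref{thm:KW}(b), and $\dim_{\HH}\mathcal E_q\leq k-3$. A noninteger
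rational has $2q_0\geq4$. So for $q\leq3$, the set $\mathcal E_q$ contains every
point of $\mathcal R_q(T)$ with noninteger frequency.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
By Theorem~\ref{thm:KW}(a) and (c), almost every point in question lies in
$\mathcal R_q(T)$ and has a unique normalized tangent function, which is
cylindrical. Part (i) gives \eqref{eq:conclusion} for this function. For
$q\in\{2,3\}$, the branch points of density $q$ with noninteger frequency lie in
$\mathcal E_q$ or outside $\mathcal R_q(T)$. They form an $\HH^{k-2}$-null set by
part (ii) and Theorem~\ref{thm:KW}(a).
\end{proof}

\section{Further questions}
Two of the questions in \cite[\S8]{I} correspond to specific steps of this proof.
\begin{enumerate}[leftmargin=2em]
\item \emph{Repeated components.} Lemma~\ref{lem:necks} makes no assumption on
multiplicities, so it also separates the part of $T_i$ near a repeated branch.
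That part has the mass of $m_j\geq2$ sheets, and \ref{R:allard} does not apply to
it. Does conformal flatness still pass to the limit?
\item \emph{Curved ambient spaces.} The approximation theorems of \cite{DLS} hold
in Riemannian manifolds, and the Stokes computation uses only the absence of
boundary. It is natural to ask whether the argument, combined with
\cite[Proposition~5.1]{I}, extends part (i) to that setting when $1<\nu<2$.
\end{enumerate}

\phantomsection
\end{document}
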